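\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[The scope of the max-min principle]{Completely positive topological entropy, zero Haar entropy, and the scope of the max-min principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes's max-min principle attaches a random closed subgroup to each algebraic action of a sofic group. If the sofic approximation has ergodic centralizer, this subgroup is deterministic, and complete positivity of entropy is the same property for the topological system and for its Haar measure. Hayes asked whether this equivalence holds for every sofic approximation. We show that it does not, even if the Haar measure is sofic: an expansive algebraic action of a free group can have completely positive topological entropy in the presence and Haar entropy exactly zero. In the positive direction, we prove the deterministic max-min principle under a weaker hypothesis, which is necessary and sufficient for a version of the principle covering all actions on compact spaces. This hypothesis holds for random sofic approximations of free products of residually finite amenable groups, where the centralizer can be trivial.
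\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a countably infinite group. An \emph{algebraic action} $G\actson X$ is an action on a compact metrizable group by continuous automorphisms. It is a topological dynamical system, and it also preserves the Haar measure $m_X$. For amenable $G$, entropy does not distinguish these two points of view:
\begin{itemize}
\item the topological entropy equals the entropy of $m_X$ \cite{Den},
\item every nontrivial topological factor has positive entropy if and only if every nontrivial measurable factor does \cite{CL}.
\end{itemize}

For sofic $G$, entropy is defined relative to a sofic approximation $\sigma_k\colon G\to S_{d_k}$ \cite{Bow,KL}. Gaboriau and Seward \cite{GS} proved the first statement for profinite $X$ with dense homoclinic group. Hayes \cite{H1,H2} proved both for \emph{strongly sofic} actions, with the entropy of a factor computed in the presence of $X$. When $m_X$ is ergodic, strong soficity amounts to $m_X$ being a local weak$^*$ limit, and in \cite{H3} Hayes found a general way to produce such limits. We recall the terms needed to state it.

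Fix a free ultrafilter $\omega$. The group $G$ acts on the Loeb space $(Z_\omega,u_\omega)$, the ultraproduct of the sets $[d_k]=\{1,\dots,d_k\}$ with their uniform measures. Let $X$ be any compact metrizable $G$-space. A \emph{topological microstate} is a measurable equivariant map $\Theta\colon Z_\omega\to X$, taken modulo null sets. Equivalently, it is the ultralimit of asymptotically equivariant maps $[d_k]\to X$. Its distribution is said to be \emph{sofic along $\omega$}, and a measure is \emph{sofic} if it is sofic along every $\omega$. If $\mu_k\in\Prob(X^{d_k})$ are asymptotically supported on almost equivariant maps, then their marginals $j\mapsto\mu_{k,j}$ have an ultralimit $Z_\omega\to\Prob(X)$. The set of these ultralimits is $\mathcal L_\omega(G\actson X)$, and its constant elements are the \emph{local weak$^*$ limits}. A measurable field $z\mapsto Y(z)$ of closed sets \emph{absorbs} $\Theta$ if $\Theta(z)\in Y(z)$ almost everywhere.

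\begin{thm}[Hayes \cite{H3}, Theorem 1.5, Corollary 1.7 and Section 2.2]\label{T:Hayes}
Let $G\actson X$ be an algebraic action.
\begin{enumerate}[(i)]
\item There is a largest field of closed subgroups $Y$ with $m_Y\in\mathcal L_\omega(G\actson X)$. It is also the smallest field of closed subgroups absorbing all topological microstates.
\item If the centralizer of $G$ in $\prod_{k\to\omega}S_{d_k}$ acts ergodically on $Z_\omega$, then $Y$ is constant.
\item Suppose the centralizer is ergodic for every $\omega$. If $m_X$ is ergodic and sofic, or if $G\actson X$ has completely positive lower topological entropy in the presence, then $G\actson(X,m_X)$ is strongly sofic.
\end{enumerate}
\end{thm}

We call $Y$ the \emph{max-min subgroup}. It need not be constant \cite[Example 3]{H3}, but the action in that example has entropy zero. Hayes raised the question whether, for an arbitrary sofic approximation, completely positive lower topological entropy in the presence is equivalent to completely positive lower measure entropy in the presence. He viewed the case of chains of finite-index normal subgroups, which (iii) covers, as evidence for a positive answer. Our first result is that the answer is negative.

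\begin{thm}\label{T:counter}
There are a free group $G$ of finite rank, a finite abelian group $B$, a nonzero closed shift-invariant subgroup $X\le B^G$, and a sofic approximation of $G$ by homomorphisms, with the following properties.
\begin{enumerate}[(i)]
\item $G\actson X$ has completely positive lower topological entropy in the presence.
\item $m_X$ is mixing and sofic.
\item For each $\omega$, at most $|B|^{|B|^2}$ topological microstates have distribution $m_X$. In particular $h_{(\sigma_k)_k}(G\actson(X,m_X))=0$.
\item For each $\omega$, the action $G\actson(Z_\omega,u_\omega)$ is ergodic and the max-min subgroup is not constant.
\end{enumerate}
\end{thm}

So every nontrivial topological factor has positive entropy in the presence, and no measurable factor does. The measure entropy is $0$ and not $-\infty$. Thus the example also separates topological from measure entropy in the sense asked for after \cite[Theorem 1.2]{H3}.

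Some hypothesis on the sofic approximation is therefore needed, but it can be much weaker than an ergodic centralizer. Write $\mathcal M_\omega(X)$ for the set of measures on $X$ that are sofic along $\omega$. Call $(\sigma_k)_k$ \emph{homogeneous along $\omega$} if
\[\mu\otimes\mu'\in\cconv\mathcal M_\omega(X\times X')\]
for all compact metrizable $G$-spaces $X,X'$ and all $\mu\in\mathcal M_\omega(X)$, $\mu'\in\mathcal M_\omega(X')$.

\begin{thm}\label{T:homog}
For a sofic approximation of $G$ and a free ultrafilter $\omega$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(\sigma_k)_k$ is homogeneous along $\omega$.
\item For every compact metrizable $G$-space $X$, the set of local weak$^*$ limits is the smallest closed convex set containing the distributions of all topological microstates.
\end{enumerate}
If these hold, then for every algebraic action, the largest closed subgroup whose Haar measure is a local weak$^*$ limit equals the smallest closed subgroup absorbing all topological microstates. If they hold for every $\omega$, then so does the conclusion of Theorem \ref{T:Hayes}(iii).
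\end{thm}

Approximations with ergodic centralizer satisfy (ii), by \cite[Theorem B.3]{H3}. So do the maximal approximations which Alpeev \cite{Alp} constructed for every sofic group. The next theorem supplies homogeneous approximations of a different kind.

\begin{thm}\label{T:random}
Let $G=G_1*\dots*G_r$, where each $G_i$ is finitely generated, residually finite and amenable. Take any sofic approximations of the $G_i$ on $[d_k]$, with $d_k\to\infty$. Conjugate them by independent uniformly random permutations, and extend multiplicatively to reduced words to get $\sigma_k\colon G\to S_{d_k}$. Then there are events $\Omega_k$, of probability tending to $1$, such that every sequence $\sigma_k\in\Omega_k$ is a sofic approximation which is homogeneous along every $\omega$. The same holds for uniformly random homomorphisms from a free group of finite rank to $S_{d_k}$.
\end{thm}

For nonabelian free groups, these random homomorphisms have trivial centralizer and a weakly mixing Loeb action \cite[Proposition 4.3]{H3}. Weak mixing excludes finite factors, so they are not maximal either. We do not know whether homogeneity is necessary if the max-min principle is required only for algebraic actions.

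We briefly describe the methods. Theorem \ref{T:counter} starts from a linear subshift of finite type that has exponentially many periodic points on one sequence of finite actions and subexponentially many on another. We glue many copies of both along a free product. Copies of the first kind supply topological entropy. Copies of the second kind are arranged to use up exactly the share that Haar measure allows to all symbols but one, which leaves no freedom on the first kind. Sets invariant under a free factor were used to obstruct local weak$^*$ convergence by Austin \cite[Example 3.5]{Aus}, and we produce entropy through independence sets as in \cite{KL2}. For Theorem \ref{T:random} we take a nearest point in a convex set of marginals, as Hayes does in \cite[Appendix B]{H3}. This point is stable under small changes of $\sigma_k$, and the symmetry of the \emph{law} of $\sigma_k$ forces it to be almost constant. This use of noise and symmetry has relatives in the theory of disorder chaos \cite{Cha,Eld}.

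The paper is organized as follows. Section \ref{S:reduction} reduces Theorem \ref{T:counter} to a statement about periodic points. Section \ref{S:arith} proves that statement using Hilbert modular surfaces. Section \ref{S:homog}, which can be read independently, proves Theorems \ref{T:homog} and \ref{T:random}. Appendix \ref{A:glue} contains the proof of a lemma on random gluing.

\section{Reduction of Theorem \ref{T:counter}: periodic points of linear subshifts}\label{S:reduction}

\subsection{Background and statement of the main reduction}

For a finite set $A$, the group $G$ acts on $A^G$ by $(gx)(h)=x(hg)$. If $D$ is a $G$-set and $y\colon D\to A$, then
\[y^\sharp(z)=(y(gz))_{g\in G}\]
defines an equivariant map $D\to A^G$. For a subshift $X\subseteq A^G$ and a finite $K\subseteq G$, let $X|_K$ be the set of restrictions to $K$ of elements of $X$. Finite $G$-sets $D_k$ form a sofic approximation if they are \emph{asymptotically free}, meaning that each $g\neq1$ fixes $o(|D_k|)$ points.

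Call $y_k\colon D_k\to A$ \emph{approximate solutions} if, for every finite $K$, we have $y_k^\sharp(z)|_K\in X|_K$ for all but $o(|D_k|)$ points $z$. Replacing $y_k^\sharp(z)$ by a nearest point of $X$ then gives asymptotically equivariant maps $D_k\to X$. Conversely, each topological microstate is $y^\sharp$ for a measurable $y\colon Z_\omega\to A$, and $y$ is an ultralimit of approximate solutions along $\omega$.

A subshift is \emph{linear} if $A$ is a vector space over $\F_p$ and the subshift is a subspace.

\begin{thm}\label{T:reduction}
There are a free group $F$ of finite rank, a linear subshift of finite type $X_*\le A^F$, a decreasing sequence of finite-index normal subgroups $F_k$ with trivial intersection, and finite $F$-sets $W_k$ mapping equivariantly onto $V_k=F/F_k$, such that
\[\liminf_{k\to\infty}\frac{\dim\Sol(V_k)}{|V_k|}>0,\qquad\lim_{k\to\infty}\frac{\dim\Sol(W_k)}{|W_k|}=0.\]
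Here $\Sol(D)=\{y\colon D\to A: y^\sharp(z)\in X_*\text{ for all }z\in D\}$.
\end{thm}

We also need a labelled version of the usual random construction of sofic approximations of a free product (compare \cite{ES,Pau}). Let $G=H_0*\dots*H_N$. Suppose each $H_i$ acts asymptotically freely on sets $D_k$ of size $d_k\to\infty$. Let $\ell_{i,k}\colon D_k\to\Lambda_i$ be labellings by countable sets, and suppose that the finite-dimensional distributions of $\ell_{i,k}^\sharp$ converge to those of $\nu_i\in\Prob(\Lambda_i^{H_i})$. Let $\kappa$ be a probability measure on $\Lambda=\prod_i\Lambda_i$ whose marginals are the one-site marginals of the $\nu_i$.

The incidence graph between elements $g\in G$ and cosets $H_ig$ is a tree. Define $\nu\in\Prob(\Lambda^G)$ by sampling outward along this tree. The label of $1$ has law $\kappa$. On entering a coset $H_ig$ at the point $g$, sample the $i$th labels on the coset from $\nu_i$, conditioned on the $i$th label of $g$. Then complete the labels at the other points of the coset independently, using $\kappa$ conditioned on the $i$th coordinate.

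\begin{lem}\label{L:glue}
There are labellings $\ell_k\colon D_k\to\Lambda$ with distribution tending to $\kappa$, and random permutations $\pi_0,\dots,\pi_N$ of $D_k$ with $\ell_k=(\ell_{i,k}\circ\pi_i)_i$, such that the following hold when $h\in H_i$ acts by $\pi_i^{-1}h\pi_i$.
\begin{enumerate}[(a)]
\item In probability, these actions of $G$ are asymptotically free and the finite-dimensional distributions of $\ell_k^\sharp$ converge to those of $\nu$.
\item Let $S$ be a finite set, $\kappa(\lambda)>0$ and $\delta>0$. There is $\gamma>0$ such that for large $k$ and any $f_i\colon D_k\to S$, the following has probability at least $1-e^{-\gamma d_k}$. The distribution of $(f_i\circ\pi_i)_i$ on $\ell_k^{-1}(\lambda)$ is within $\delta$, in total variation, of the product of the distributions of the $f_i$ on $\ell_{i,k}^{-1}(\lambda_i)$.
\end{enumerate}
\end{lem}

The proofs of Theorem \ref{T:reduction} and Lemma \ref{L:glue} are postponed to Section \ref{S:arith} and Appendix \ref{A:glue}. In the rest of this section we pass to subsequences freely.

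\subsection{A subshift with large independence sets}

We first discard the characters of $X_*$ that carry no entropy.

\begin{lem}\label{L:core}
There are a nonzero linear subshift $X_0\le X_*$ and subspaces $C_k\le\Sol(V_k)$ with the following properties, for every nonempty finite $K\subseteq F$.
\begin{enumerate}[(a)]
\item For large $k$, we have $y^\sharp(z)|_K\in X_0|_K$ for all $y\in C_k$ and $z\in V_k$.
\item For large $k$ there are sets $I_{K,k}\subseteq V_k$, whose densities converge to a number in $(0,1/2]$, such that $(g,z)\mapsto gz$ is injective on $K\times I_{K,k}$ and
\[C_k\to(X_0|_K)^{I_{K,k}},\qquad y\mapsto(y^\sharp(z)|_K)_{z\in I_{K,k}}\]
is surjective.
\item If $S_k\subseteq V_k$, if $\varphi\in C(A^F)$, and if $y$ is uniformly random in $C_k$, then
\[\frac1{|V_k|}\sum_{z\in S_k}\Big(\varphi(y^\sharp(z))-\int\varphi\,dm_{X_0}\Big)\to0\quad\text{in probability.}\]
\end{enumerate}
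\end{lem}

\begin{proof}
Let $M$ be the countable space of continuous linear functionals on $A^F$. For $\chi\in M$ and $z\in V_k$, put $\chi_z(y)=\chi(y^\sharp(z))$. This is a functional on $\Sol(V_k)$. We may assume that
\[r(\chi)=\lim_k\frac{\dim\operatorname{span}\{\chi_z:z\in V_k\}}{|V_k|}\]
exists for all $\chi$. The function $r$ is subadditive and shift-invariant, so $M_0=r^{-1}(0)$ is an invariant subspace containing $X_*^\perp$. Put $X_0=M_0^\perp$, so that $X_0^\perp=M_0$. If $\chi$ runs over a basis of the functionals of the coordinate $x(1)$, then the $\chi_z$ separate the points of $\Sol(V_k)$. So one of these $\chi$ has $r(\chi)>0$, and $X_0\ne0$.

Enumerate $M_0$. Let $C_k$ be the common kernel of all $\chi_z$ with $\chi$ among the first $m(k)$ elements, where $m(k)\to\infty$ so slowly that $C_k$ has codimension $o(|V_k|)$. Then (a) holds. From now on we regard the $\chi_z$ as functionals on $C_k$. For $\chi\notin M_0$, large $k$, and all $S\subseteq V_k$, we claim that
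\begin{equation}\label{E:rank}
\dim\operatorname{span}\{\chi_z:z\in S\}\ge\tfrac12r(\chi)|S|.
\end{equation}
Indeed, the $\chi_z$ are independent on some set of density at least $r(\chi)/2$. Right translations of $F/F_k$ preserve $C_k$, so they are independent on every right translate of this set. By averaging, one translate meets $S$ in at least $r(\chi)|S|/2$ points.

(b): Choose a space $E$ of functionals on $A^K$ that restricts isomorphically onto the dual of $X_0|_K$. Then $E\neq0$ and $E\cap M_0=0$. Let $I\subseteq V_k$ be maximal such that the $\chi_z$, for $z\in I$ and $\chi$ in a basis of $E$, are independent. Let $U$ be their span. By maximality, each $z\in V_k$ has $\chi_z\in U$ for some nonzero $\chi\in E$. One $\chi$ serves for at least $|V_k|/|E|$ points, so \eqref{E:rank} gives
\[|I|\dim E\ge\frac{|V_k|}{2|E|}\min_{0\ne\chi\in E}r(\chi).\]
The map in (b) is surjective for $I$ and for its subsets. A greedy selection gives a subset with the remaining properties.

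(c): It suffices to take $\varphi=e^{2\pi i\chi/p}$. If $\chi\in M_0$, all terms vanish for large $k$. Otherwise the integral is $0$, and by \eqref{E:rank} each $z$ has $\chi_{z'}=\chi_z$ for only boundedly many $z'$. By orthogonality of characters, the second moment of the expression is $O(1/|V_k|)$.
\end{proof}

Replacing $A$ by $X_0|_{\{1\}}$, and $X_*$ by its intersection with the smaller full shift, we assume that $X_0|_{\{1\}}=A$.

\subsection{Construction of the action and of the sofic approximation}

Put $J_k=I_{\{1\},k}$ and let $\rho$ be its limiting density. Thus elements of $C_k$ take arbitrary values on $J_k$. Fix $N$ with $(N-1)\rho>1$. Let $H_0=\ip{t}$ be infinite cyclic, let $H_1,\dots,H_N$ be copies of $F$, and set
\[G=H_0*H_1*\dots*H_N,\qquad B=\{b\in A^N:b_1+\dots+b_N=0\},\]
\[X=\{x\in B^G:(x(hg)_i)_{h\in H_i}\in X_0\text{ for all }g\in G,\ 1\le i\le N\}.\]
We now specify the input to Lemma \ref{L:glue}.

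\emph{Types.} Let $K_m$ be the ball of radius $m$ in $F$ for a free basis. We use three sorts of $F$-sets, each point of which has a \emph{type}.
\begin{itemize}
\item An \emph{active copy of kind $m\ge1$} is a copy of $V_k$. Its \emph{sockets} are the disjoint sets $K_mz$ with $z\in I_{K_m,k}$. The point $hz$ of a socket has type $(m,h)$, and all other points have type $0$. Active copies have height $0$.
\item A \emph{copy of height $j\ge1$} is a copy of $V_k$ in which the points of $J_k$ have type $j^*$ and the other points have type $j$.
\item In a copy of $W_k$, all points have type $\mathsf w$.
\end{itemize}

Give weight $2^{-m}$ to the active copies of kind $m$. As $k\to\infty$, the distribution of their types tends to a probability measure $\tau$. Let $\beta$ be half of the restriction of $\tau$ to the socket types. Writing $|\cdot|$ for total mass, define recursively
\[\alpha_0=\tau-\beta,\qquad w_{j+1}=\frac{|\alpha_j|}{(N-1)\rho},\qquad\alpha_{j+1}=(1-\rho)w_{j+1}\delta_{j+1}\qquad(j\ge0).\]
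By the choice of $N$ we have $\sum_jw_j<\infty$. Give weight $w_j$ to the copies of height $j$. With bars denoting normalization, consider the measure
\[|\beta|\,\bar\beta^{\otimes N}+\sum_{j\ge0}\frac{|\alpha_j|}{N-1}\sum_{i=1}^N\bar\alpha_j^{\otimes(i-1)}\otimes\delta_{(j+1)^*}\otimes\bar\alpha_j^{\otimes(N-i)}\]
on $N$-tuples of types, and let $\kappa_0$ be its normalization. Each marginal of the displayed measure is
\[\tau+\sum_{j\ge1}w_j\big((1-\rho)\delta_j+\rho\delta_{j^*}\big),\]
which is the weighted distribution of types in the copies of $V_k$. The support of $\kappa_0$ consists of two sorts of tuples. \emph{Internal} tuples consist of socket types, and every such tuple occurs. \emph{Absorbed} tuples have one entry $(j+1)^*$, and their other entries are unstarred types of height $j$. Every socket type occurs in every position of some absorbed tuple.

\emph{The factors $H_1,\dots,H_N$.} These all use the same labelled $F$-set $D_k=\bigsqcup_{c\in B}D_k^c$. Each part $D_k^c$ has limiting proportion $1/|B|$, and we call $c$ its \emph{color}. For $c\neq0$, the part $D_k^c$ is a union of copies of $W_k$. The part $D_k^0$ is a finite union of active copies and copies of positive height, whose limiting proportions are proportional to the weights above.

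Choose $\theta_k\in C_k$, and regard it as a function on each copy of $V_k$ and, by pullback, on each copy of $W_k$. The label of a point consists of its color, its type, and the value of $\theta_k$. We may assume that the process of colors and types converges. Apply Lemma \ref{L:core}(c) to $S_k=V_k$ and to the countably many sequences of sets on which a given finite pattern of types is seen. By a diagonal argument we can choose $\theta_k$ so that, in the limit $\nu_i$, the process of values has law $m_{X_0}$ and is independent of the process of colors and types.

\emph{The factor $H_0$.} Let $\nu_0$ be the law of the stationary irreducible Markov chain $(c_n,b_n)_{n\in\Z}$ on $B^2$ in which $c_0$ and all the $b_n$ are independent and uniform, and
\[c_{n+1}=c_n+b_n.\]
Let $t$ act on $D_k$ as a single cycle, labelled by a segment of a generic sample of this chain.

\emph{The coupling.} To sample from $\kappa$, choose $(c,b)\in B^2$ uniformly. This is the $0$th label. If $c=0$, choose $N$ types according to $\kappa_0$, independently of $b$. Otherwise let all $N$ types be $\mathsf w$. For $i\geq1$, the $i$th label consists of $c$, the $i$th type, and $b_i$.

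\emph{Choice of the gluing.} For $\varepsilon>0$ consider the following two families of functions on $D_k$, defined using the actions before gluing.
\begin{itemize}
\item $\mathcal F_k(\varepsilon)$ consists of the $f\colon D_k\to A$ that vanish on $D_k^0$ and violate the finitely many linear equations defining $X_*$ at no more than $\varepsilon d_k$ points.
\item $\mathcal I_k(\varepsilon)$ consists of the indicators of sets $S$ with $|sS\triangle S|\le\varepsilon d_k$, where $s$ is either $t$ or a fixed generator of $F$.
\end{itemize}
Both have cardinality at most $\exp((\eta(\varepsilon)+o(1))d_k)$, where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. For the first family, the errors in the equations determine $f$ up to an element of $\Sol(D_k\setminus D_k^0)$, a space of dimension $o(d_k)$. For the second, $s$ has $o(d_k)$ cycles.

By Lemma \ref{L:glue}, a union bound and a diagonal argument, we can fix the permutations $\pi_i$ so that the conclusions of Lemma \ref{L:glue}(a) hold, together with the following.
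\begin{enumerate}
\item[$(\dagger)$] For each $\lambda$ with $\kappa(\lambda)>0$ and each $\delta>0$, there is $\varepsilon>0$ such that for large $k$ the approximation in Lemma \ref{L:glue}(b) holds for all $f_0,\dots,f_N\in\mathcal F_k(\varepsilon)\cup\mathcal I_k(\varepsilon)$.
\end{enumerate}
This defines the sofic approximation $(\sigma_k)_k$ of $G$. Each point of $D_k$ now lies in one copy of $V_k$ or $W_k$ for each index $i=1,\dots,N$. Call a point \emph{exceptional} if its label is outside the support of $\kappa$. There are $o(d_k)$ exceptional points.

\subsection{Deduction of Theorem \ref{T:counter} from the main reduction}

\begin{lem}\label{L:Haar}
Under $\nu$, the process $(b(g))_{g\in G}$ has law $m_X$.
\end{lem}

\begin{proof}
Follow the sampling procedure for $\nu$. The value $b(1)$ is uniform. Suppose we enter a coset $H_ig$, and condition on everything sampled earlier. If $i=0$, the new values of $b$ are independent and uniform. If $i\ge1$, their $i$th coordinates have law $m_{X_0}$ conditioned on the value at $g$, and their other coordinates are uniform subject to $b\in B$, independently at different points. These rules depend only on $b(g)$. They produce an element of $X$, and they are unchanged by adding a fixed element of $X$. So the law of the process is a translation-invariant probability measure on $X$.
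\end{proof}

In particular $m_X$ is sofic, its one-site marginal is uniform on $B$, and $X\ne0$.

\begin{prop}\label{P:indep}
For every finite $K\subseteq G$ there are sets $R_k\subseteq D_k$ with $\liminf_k|R_k|/d_k>0$ and the following property. For any choice of points $x^z\in X$, $z\in R_k$, there are approximate solutions $y\colon D_k\to B$ with $y^\sharp(z)|_K=x^z|_K$ for all $z\in R_k$. The error bounds are uniform in the choice of the $x^z$.
\end{prop}

\begin{proof}
We may assume that $K$ is the ball of radius $m$ for the union of the free bases of the $H_i$. If $i\ge1$ and a coset of $H_i$ meets $K$, then its shortest element $g_0$ lies in $K$. Moreover the intersection is contained in $K_mg_0$, where we view $K_m$ inside $H_i$. Call these sets $K_mg_0$ the \emph{windows}, and let $K^+\supseteq K$ be their union.

Consider the following event for a labelling of $G$:
\begin{itemize}
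\item all labels on $K^+$ lie in the support of $\kappa$, and $c=b=0$ on $K$;
\item for each window $K_mg_0$, of index $i$, the $i$th type of $g_0$ is $(m,1)$;
\item the tuple of types at each point of $K^+\setminus K$ is absorbed.
\end{itemize}
This event has positive $\nu$-probability, as we see by sampling outward. At the identity, $c=b=0$ and all types equal $(m,1)$ with positive probability. On a coset of $H_0$ we can require $b=0$ on a finite interval, which keeps $c=0$, and then require all types there to be $(m,1)$. On a window the $i$th types are forced to be socket types, and we can require the $i$th values to vanish. At a new point of the window lying in $K$, we can complete the label with $b=0$ and all other types equal to $(m,1)$. At a point outside $K$ we can complete the types to an absorbed tuple, and such a point lies in no other window.

Hence there are sets $R_k$ of positive lower density such that $\ell_k^\sharp(z)$ lies in this event for all $z\in R_k$, and $(g,z)\mapsto gz$ is injective on $K^+\times R_k$. For each window of index $i$ and each $z\in R_k$, the set $K_mg_0z$ is a socket for $H_i$. Call these sockets \emph{chosen}.

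We define $y_1,\dots,y_N\colon D_k\to A$. On the copies of $W_k$, put $y_i=0$. On a chosen socket of index $i$, put $y_i(hg_0z)=x^z(hg_0)_i$. On all other sockets put $y_i=0$. By Lemma \ref{L:core}(b), this extends to an element of $C_k$ on each active copy.

The equation $\sum_iy_i=0$ now holds at every nonexceptional point whose tuple of types is internal. For if the point is $gz$ with $g\in K$ and $z\in R_k$, then $(y_i)_i=x^z(g)\in B$. Otherwise the point lies in no chosen socket, and all the $y_i$ vanish there.

Next we proceed by induction on the height $j\ge1$. Consider a copy of height $j$ for $H_i$. At a nonexceptional point of its subset $J_k$, the other $N-1$ copies through the point have height $j-1$, so the $y_{i'}$ with $i'\ne i$ are already defined there. Choose $y_i\in C_k$ on this copy so that it equals $-\sum_{i'\ne i}y_{i'}$ at all these points.

At the end, $y=(y_i)_i$ takes values in $B$ at all nonexceptional points. Redefine $y$ to be $0$ at the exceptional ones. By Lemma \ref{L:core}(a), each of the local conditions defining $X$ fails at only $o(d_k)$ points, uniformly in the $x^z$. By compactness the maps $y$ are approximate solutions. They have the required values on $KR_k$.
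\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
(i): Let $q\colon X\to X'$ be a topological factor map with $q(x^0)\ne q(x^1)$. Choose a ball $K$ so that the images under $q$ of the cylinders given by $x^0|_K$ and $x^1|_K$ are at positive distance. The cube $\{0,1\}^{R_k}$ contains exponentially many vectors that pairwise differ in at least a quarter of their coordinates. Apply Proposition \ref{P:indep} to the corresponding choices of $x^z\in\{x^0,x^1\}$. For some $\gamma>0$ and all large $k$, we get $e^{\gamma d_k}$ maps $D_k\to X$ which are uniformly asymptotically equivariant, and whose compositions with $q$ are separated by a fixed positive mean distance. So $X'$ has positive lower entropy in the presence of $X$.

(ii): Soficity follows from Lemma \ref{L:Haar}. An algebraic action with completely positive topological entropy has mixing Haar measure \cite[Lemma 2.22]{H3}.

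(iii): Fix $\omega$, and let $c,b\colon Z_\omega\to B$ be the ultralimits of the $0$th labels. The function $c$ is $H_1$-invariant, and $c(tz)=c(z)+b(z)$. The sets
\[Z(c_0,b_0)=\{z:c(z)=c_0,\ b(z)=b_0\}\]
all have measure $|B|^{-2}$.

Let $y^\sharp$ be any topological microstate, with $y=(y_1,\dots,y_N)$. Represent $y_i$ by functions on $D_k$, compose these with $\pi_i^{-1}$, and replace their values on $D_k^0$ by $0$. For each $\varepsilon>0$, the resulting functions lie in $\mathcal F_k(\varepsilon)$ for $\omega$-almost all $k$. If $c_0\ne0$, then $(c_0,b_0)$ determines a single label in the support of $\kappa$. So $(\dagger)$ shows that $y_1,\dots,y_N$ are independent on $Z(c_0,b_0)$. Independent random variables whose sum is zero are constant. Thus
\begin{equation}\label{E:frozen}
y\text{ is constant on }Z(c_0,b_0)\text{ whenever }c_0\ne0.
\end{equation}

Now suppose that $y^\sharp$ has distribution $m_X$, and fix $a\in B$. The distribution of $y^\sharp$ on $\{c=a\}$ is $H_1$-invariant and absolutely continuous with respect to $m_X$. Since $m_X$ is mixing, it is ergodic for $H_1$, so this distribution is $m_X$. Looking at the coordinate $t^{-1}$, we find that $y$ is uniformly distributed on
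\[t^{-1}\{c=a\}=\bigsqcup_{c_0\in B}Z(c_0,a-c_0).\]
This is a union of $|B|$ sets of equal measure. By \eqref{E:frozen}, $y$ is constant on $|B|-1$ of them. Uniformity forces these constants to be distinct, and forces $y$ to take the one remaining value on $Z(0,a)$. As $a$ was arbitrary, $y$ is a function of $(c,b)$. There are $|B|^{|B|^2}$ such functions.

If the measure entropy were positive, then along some subsequence there would be more than $|B|^{|B|^2}$ uniformly separated sequences of asymptotically equivariant maps with limiting distribution $m_X$. An ultrafilter containing that subsequence contradicts the bound just proved. The entropy is nonnegative by (ii), so it is $0$.

(iv): Let $S\subseteq Z_\omega$ be invariant. Apply $(\dagger)$ with $f_0\circ\pi_0=f_1\circ\pi_1$ representing $1_S$, and with the other $f_i$ equal to $0$. Given any label $\lambda$ in the support of $\kappa$, the law of $(1_S,1_S)$ is a product, and hence a point mass. Its first marginal is the law of $1_S$ on $Z(\lambda_0)$. Therefore $S$ is a union of sets $Z(c_0,b_0)$. Since $S$ is $t$-invariant and the chain $\nu_0$ is irreducible, $S$ is null or conull.

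Finally, take $1\ne s\in H_1$. The set where $c(z)\ne0$ and $b(z)=b(sz)=0$ has positive measure. On this set, by \eqref{E:frozen}, every microstate lies in the subgroup $\{x\in X:x(1)=x(s)\}$. This subgroup is proper because $m_X$ is mixing. So the max-min subgroup $Y$ is not equal to $X$. But $Y$ absorbs $b^\sharp$, whose distribution has full support. Hence $Y$ is not constant.
\end{proof}

\section{Proof of the main reduction}\label{S:arith}

The subshift $X_*$ will be a Tanner code \cite{Tan} whose codewords come from modular forms in characteristic $p$. The closest earlier construction that we know of is due to Maeda \cite{Mae}. He obtains asymptotically good codes by evaluating Siegel modular forms at superspecial points, and he also controls the kernel of evaluation by the Hasse invariant.

Let $L=\mathbb Q(\sqrt5)$ and $p=13$, which is inert in $L$. Let $\Gamma(3^k)\le SL_2(\mathcal O_L)$ be the principal congruence subgroup. Let $M_k$ be the reduction over $\overline{\F}_p$ of the Hilbert modular surface $\Gamma(3^k)\backslash\mathbb H^2$. That is, $M_k$ is a connected component, chosen compatibly in $k$, of the moduli space of polarized abelian surfaces with multiplication by $\mathcal O_L$ and full level $3^k$ structure. Let $\mathcal E$ be the determinant of the Hodge bundle. We use the following known facts.
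\begin{enumerate}
\item[(H1)] Each $M_k$ is a smooth irreducible surface with canonical bundle $\mathcal E^2$. The maps $M_k\to M_1$ are finite \'etale Galois covers of degree $n_k=[\Gamma(3):\Gamma(3^k)]$, compatible with $\mathcal E$ \cite{Rap}.
\item[(H2)] The supersingular locus $\Sigma_k\subseteq M_k$ is the preimage of $\Sigma_1$. It is the zero divisor, with multiplicity one, of the Hasse invariant $\mathrm{Ha}\in H^0(M_k,\mathcal E^{p-1})$. It is a nonempty finite union of projective lines. Its only singularities are ordinary double points, and each line contains $p^2+1$ of them \cite{BG,Gor}.
\item[(H3)] The dual graph $\mathcal G_k$ of $\Sigma_k$ is the quotient of the Bruhat--Tits tree of $SL_2(\mathbb Q_{p^2})$ by the level $3^k$ principal congruence subgroup of the norm one units of $\mathcal O[1/p]$. Here $\mathcal O$ is a maximal order in the quaternion algebra over $L$ ramified exactly at the two real places. This is the uniformization of the supersingular locus (\cite{Sta}, \cite[Section 4]{KR}) combined with strong approximation. We use only that the $\mathcal G_k$ are connected and that their girths tend to infinity.
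\item[(H4)] We have $\liminf_k\dim H^0(M_k,\mathcal E^4)/n_k>0$. Indeed, by Shimizu's formula \cite{Shi}, the dimension of the space of complex cusp forms of parallel weight $4$ for $\Gamma(3^k)$ is a positive constant times $n_k$. (There are no elliptic points, and the cusp terms vanish because $L$ has a unit of norm $-1$.) The integral forms make up a lattice of full rank \cite{Rap}, and its reduction modulo $p$ embeds in $H^0(M_k,\mathcal E^4)$.
\end{enumerate}

\begin{lem}\label{L:restrict}
The bundle $\mathcal E$ has degree $p-1$ on each line of $\Sigma_k$. A section of $\mathcal E^4$ on $M_k$ that vanishes on $\Sigma_k$ is zero.
\end{lem}

\begin{proof}
Let $C$ be one of the lines and put $e=\deg\mathcal E|_C$. Adjunction gives $C^2+2e=-2$, and (H2) gives $C^2+p^2+1=(p-1)e$. Hence $e=p-1$.

A section of $\mathcal E^4$ vanishing on $\Sigma_k$ is $\mathrm{Ha}$ times a section of $\mathcal E^{-8}$. This bundle has negative degree on every line, so the quotient again vanishes on $\Sigma_k$. Repeating the argument, the section is divisible by every power of $\mathrm{Ha}$, and so it is zero.
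\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reduction}]
The graph $\mathcal G_1$ is $170$-regular. Using an Euler tour, orient it so that each vertex has $85$ incoming edges. For a vertex $v$, corresponding to a line $C_v$, put $A_v=H^0(C_v,\mathcal E^4)$. By Lemma \ref{L:restrict}, a nonzero element of $A_v$ has at most $48$ zeros.

A \emph{solution} on a covering graph of $\mathcal G_1$ assigns an element of $A_v$ to each vertex above $v$, in such a way that the sections at the two ends of each edge agree at the corresponding double point. These conditions are given by finitely many matrices. So they are defined over a finite field, and the dimension of the space of solutions is unchanged on passing to that field. We then regard all spaces as vector spaces over $\F_p$, which multiplies dimensions by a constant.

Let $F=\pi_1(\mathcal G_1)$ and $A=\bigoplus_vA_v$. Fix a spanning tree. Let $g_e=1$ for edges $e$ of the tree, and let the other $g_e$ be the corresponding free generators. An $F$-set $D$ corresponds to the cover with an edge from $(v,z)$ to $(v',g_ez)$ for each edge $e\colon v\to v'$ and each $z\in D$. Let $X_*$ consist of the $x\in A^F$ such that $x(g)_v$ and $x(g_eg)_{v'}$ agree at the double point $e$, for all $g$ and $e$. This is a linear subshift of finite type, and $\Sol(D)$ is the space of solutions on the cover corresponding to $D$.

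Projective lines lift isomorphically to finite \'etale covers. So, by (H1)--(H3), the graphs $\mathcal G_k$ are the covers corresponding to $V_k=F/F_k$ for a decreasing sequence of normal subgroups $F_k$ of index $n_k$ with trivial intersection. A section of $\mathcal E^4$ on $M_k$ restricts to a solution on $\mathcal G_k$. Thus Lemma \ref{L:restrict} and (H4) give the lower bound for $\dim\Sol(V_k)$.

Now consider the cover of $\mathcal G_k$ with vertices $(v,j)$, for $j\in\Z/k\Z$, and an edge $(v,j)\to(v',j+1)$ for each edge $v\to v'$ of $\mathcal G_k$. Let $W_k$ be the corresponding $F$-set, so that $|W_k|=k|V_k|$. Since $85>48$, a solution at level $j+1$ is determined by its values at level $j$. Hence $\dim\Sol(W_k)\le|V_k|\dim A=o(|W_k|)$.
\end{proof}

\section{The max-min principle for homogeneous sofic approximations}\label{S:homog}

\subsection{A finitary criterion and the proof of Theorem \ref{T:homog}}

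We may assume that $\sigma_k(1)$ is the identity. Fix a finite set $A$ and a finite $K\subseteq G$. For a map $\sigma\colon G\to S_d$ and $x\in A^d$, define an element of the Hilbert space $L^2([d],\R^{A^K})$ by
\[\xi_\sigma(x)(j)=\delta_{(x(\sigma(g)j))_{g\in K}}.\]
Here $[d]$ has the uniform probability measure. Let $C(\sigma)$ be the convex hull of the vectors $\xi_\sigma(x)$, and let $P$ be the orthogonal projection onto the constant functions. Put
\[\Delta_{A,K}(\sigma)=\max_{x\in A^d}\dist\big(P\xi_\sigma(x),C(\sigma)\big).\]
So $\Delta_{A,K}(\sigma)$ is small when, for every labelling, some random labelling reproduces its average local statistics at almost every individual point.

\begin{lem}\label{L:bary}
If $\mu\in\mathcal L_\omega(G\actson X)$, then $\bar\mu=\int\mu(z)\,du_\omega(z)$ lies in $\cconv\mathcal M_\omega(X)$.
\end{lem}

\begin{proof}
Let $\mu$ come from $(\mu_k)_k$. By a diagonal argument there are sets $E_k\subseteq X^{d_k}$ with $\lim_{k\to\omega}\mu_k(E_k)=1$, such that every sequence $\phi_k\in E_k$ defines a topological microstate. Given a real $f\in C(X)$, choose $\phi_k\in E_k$ for which the average of $f\circ\phi_k$ is at least its conditional mean on $E_k$. We get a measure in $\mathcal M_\omega(X)$ under which $f$ has integral at least $\int f\,d\bar\mu$. The Hahn--Banach theorem finishes the proof.
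\end{proof}

\begin{prop}\label{P:criterion}
Conditions (i) and (ii) of Theorem \ref{T:homog} are both equivalent to
\begin{enumerate}
\item[(iii)] $\lim_{k\to\omega}\Delta_{A,K}(\sigma_k)=0$ for all finite $A$ and $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) implies (iii): Let $x_k$ attain the maximum defining $\Delta_{A,K}(\sigma_k)$. These labellings define a topological microstate for $A^G$. Let $\mu$ be its distribution. The marginal of $\mu$ on $A^K$ is $q=\lim_{k\to\omega}P\xi_{\sigma_k}(x_k)$. The product of measures is continuous and affine in each variable, so by induction $\mu^{\otimes m}\in\cconv\mathcal M_\omega((A^G)^m)$ for every $m$. The continuous function
\[(x_1,\dots,x_m)\mapsto\Big|\frac1m\sum_{i=1}^m\delta_{x_i|_K}-q\Big|^2\]
has $\mu^{\otimes m}$-integral at most $1/m$. So its integral is at most $2/m$ for the distribution of some microstate. That microstate is given by $m$ sequences of labellings, whence $\lim_{k\to\omega}\dist(q,C(\sigma_k))^2\le2/m$. Let $m\to\infty$.

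(iii) implies (ii): By Lemma \ref{L:bary}, local weak$^*$ limits lie in $\cconv\mathcal M_\omega(X)$. They form a convex set, which is closed by \cite[Theorem 2.10]{H3}. So it suffices to show that the distribution $\mu$ of a microstate $(\phi_k)_k$ is a local weak$^*$ limit.

Fix compatible metrics on $X$ and $\Prob(X)$, a finite set $K\ni1$, and $\varepsilon>0$. Round the $\phi_k$ to maps $x_k$ with values in a sufficiently dense finite set $A\subseteq X$. Then the limiting distribution of $x_k$ is within $\varepsilon$ of $\mu$, and the error
\[\sum_{g\in K}\frac1{d_k}\sum_{j=1}^{d_k}\dist\big(x_k(\sigma_k(g)j),gx_k(j)\big)\]
has ultralimit less than $\varepsilon$. By (iii) there are $\mu_k\in\Prob(A^{d_k})$ with $\|\int\xi_{\sigma_k}\,d\mu_k-P\xi_{\sigma_k}(x_k)\|\to0$ along $\omega$. The error of a labelling $x$ is a fixed linear function of $P\xi_{\sigma_k}(x)$, so its $\mu_k$-mean also has ultralimit less than $\varepsilon$. Moreover, all but a vanishing proportion of the marginals of $\mu_k$ are within $2\varepsilon$ of $\mu$. Markov's inequality and a diagonal argument over $K$ and $\varepsilon$ give the result.

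(ii) implies (i): Take sequences of measures converging locally weak$^*$ to $\mu$ and $\mu'$. Their products converge locally weak$^*$ to $\mu\otimes\mu'$. Now apply (ii) to $X\times X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:homog}]
It remains to treat an algebraic action $G\actson X$. Let $Y$ be its max-min subgroup. By Lemma \ref{L:bary} and (ii), the measure $\bar m=\int m_{Y(z)}\,du_\omega(z)$ is a local weak$^*$ limit. Let $S$ be its support. Then $m_{Y(z)}(S)=1$, and so $Y(z)\subseteq S$, for almost every $z$. On the other hand, a field that absorbs all microstates supports every element of $\mathcal L_\omega(G\actson X)$ \cite[Proposition 2.12]{H3}. Thus $\bar m(Y(z))=1$, and so $S\subseteq Y(z)$, for almost every $z$. Hence $Y=S$ is constant, and Theorem \ref{T:Hayes}(i) gives the max-min statement.

The last assertion now follows by Hayes's argument. If $m_X$ is sofic, then $Y=X$, because $Y$ absorbs a microstate of full support. If the action has completely positive lower topological entropy in the presence, then again $Y=X$, because $X/Y$ has entropy zero in the presence along $\omega$. In this second case $m_X$ is ergodic by \cite[Lemma 2.22]{H3}. In both cases $m_X$ is an ergodic local weak$^*$ limit along every $\omega$, and hence along the full sequence \cite[Proposition 2.25]{H3}. This gives strong soficity, by \cite[Corollary 5.7]{Aus} and \cite[Corollary 2.14]{H1}.
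\end{proof}

\subsection{Random sofic approximations of free products}

We first treat $H=H_1*\dots*H_r$ with all $H_i$ finite. Let $n$ be a multiple of $\prod_i|H_i|$. Let $\sigma$ be uniformly distributed on the set $\mathcal H_n$ of homomorphisms $H\to S_n$ under which each $H_i$ acts freely. For $a,b\in[n]$, let $T^i_{ab}$ be the involution of $\mathcal H_n$ that conjugates $\sigma|_{H_i}$ by the transposition $(a\,b)$ and leaves the other factors unchanged. For $f\colon\mathcal H_n\to L^2([n],\R^{A^K})$, put
\[\mathcal D(f)=\frac1n\sum_{i,a,b}\E\|f(T^i_{ab}\sigma)-f(\sigma)\|^2.\]
Call $f$ \emph{equivariant} if $f(\tau\sigma\tau^{-1})(\tau v)=f(\sigma)(v)$ for all $\tau\in S_n$.

Let $|g|$ be the number of syllables of $g\in H$, and let $B_R=\{g:|g|\le R\}$. A triple $(\sigma,v,w)\in\mathcal H_n\times[n]^2$ is \emph{good} if the $2|B_R|$ points $\sigma(g)v,\sigma(g)w$, for $g\in B_R$, are distinct. Let $\varepsilon_{n,R}$ be the probability that a uniformly random triple is not good. Reveal the $H_i$-orbits near $v$ and $w$ one at a time. There are boundedly many of them, and each returns to an earlier point with probability $O(1/n)$. So $\varepsilon_{n,R}\to0$ as $n\to\infty$, for fixed $R$.

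\begin{lem}\label{L:swap}
If $f$ is equivariant and every $f(\sigma)(v)$ is a probability vector, then
\[\E\|f-Pf\|^2\le\frac{\mathcal D(f)}{2R}+\varepsilon_{n,R}.\]
\end{lem}

\begin{proof}
For $0\le l<R$, let $E_l$ be the set of pairs $(g,i)$ such that $|g|=l$ and $g$ is the shortest element of $H_ig$. For $e=(g,i)\in E_l$ and a good triple, put
\[T_e(\sigma,v,w)=(\sigma',v,w),\qquad\sigma'=T^i_{\sigma(g)v,\sigma(g)w}\sigma.\]
Let $g'\in B_R$. If the reduced form of $g'$ ends in $hg$ with $1\ne h\in H_i$, then $(\sigma'(g')v,\sigma'(g')w)=(\sigma(g')w,\sigma(g')v)$. Otherwise $(\sigma'(g')v,\sigma'(g')w)=(\sigma(g')v,\sigma(g')w)$. This follows by induction on $|g'|$: by goodness, the only step along a reduced word that the transposition affects is the step from $g$ to $hg$.

So $T_e$ preserves goodness, and it preserves each unordered pair $\{\sigma(g')v,\sigma(g')w\}$. These pairs are disjoint. Hence the $T_e$ are commuting involutions of the set of good triples.

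Let $\tau$ exchange $\sigma(g)v$ and $\sigma(g)w$ for all $g\in B_l$. For each $i$, the ball $B_l$ is the disjoint union of $\{g:(g,i)\in E_l\}$ and some full cosets of $H_i$. The part of $\tau$ coming from a full coset commutes with $\sigma(H_i)$. Therefore $\prod_{e\in E_l}T_e$ replaces $\sigma$ by $\tau\sigma\tau^{-1}$. By equivariance, it changes $\Phi(\sigma,v,w)=f(\sigma)(v)$ into $f(\sigma)(w)$.

Commuting unitary involutions $U_e$ satisfy $\|\Phi-(\prod_eU_e)\Phi\|^2\le\sum_e\|\Phi-U_e\Phi\|^2$, as one checks on each joint eigenspace. This is Enflo's inequality \cite{Enf}. It gives
\[\E\big[1_{\rm good}|f(\sigma)(v)-f(\sigma)(w)|^2\big]\le\sum_{(g,i)\in E_l}\E\big[1_{\rm good}|f(T^i_{\sigma(g)v,\sigma(g)w}\sigma)(v)-f(\sigma)(v)|^2\big].\]
Sum this over $0\le l<R$. For fixed $\sigma$ and $v$, the map $(g,i,w)\mapsto(i,\sigma(g)v,\sigma(g)w)$ is injective on the terms with $(\sigma,v,w)$ good. So the right-hand sides sum to at most $\mathcal D(f)$. Finally, $\E|f(\sigma)(v)-f(\sigma)(w)|^2=2\E\|f-Pf\|^2$, and the integrand on the left is at most $2$.
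\end{proof}

Put $d_K(\sigma,\sigma')=\sum_{g\in K}d_{\rm Hamm}(\sigma(g),\sigma'(g))$, using the normalized Hamming distance. For every labelling $x$,
\begin{equation}\label{E:stable}
\|\xi_\sigma(x)-\xi_{\sigma'}(x)\|\le\sqrt{2d_K(\sigma,\sigma')}.
\end{equation}
The same bound holds for the Hausdorff distance between $C(\sigma)$ and $C(\sigma')$. Twice this bound holds for $|\Delta_{A,K}(\sigma)-\Delta_{A,K}(\sigma')|$.

\begin{prop}\label{P:finite}
For all finite $A$ and $K\subseteq H$, we have $\E\Delta_{A,K}(\sigma)\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
For $q\in\Prob(A^K)$, let $f_q(\sigma)$ be the point of $C(\sigma)$ nearest to the constant function $q$. By uniqueness, $f_q$ is equivariant. We first show that
\begin{equation}\label{E:flat}
\E\|f_q-Pf_q\|^2\to0.
\end{equation}

Write $f=f_q(\sigma)$ and $f'=f_q(\sigma')$. We have $\ip{q-f,\zeta-f}\le0$ for all $\zeta\in C(\sigma)$, and $\|q-f\|\le\sqrt2$. So \eqref{E:stable} gives $\ip{q-f,f'-f}\le2\sqrt{d_K(\sigma,\sigma')}$. Adding the same inequality with $\sigma$ and $\sigma'$ exchanged,
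\begin{equation}\label{E:holder}
\|f_q(\sigma)-f_q(\sigma')\|^2\le4\sqrt{d_K(\sigma,\sigma')}.
\end{equation}

Consider the positive self-adjoint operator $Q=\frac1n\sum_{i,a,b}(1-T^i_{ab})$, which satisfies $\mathcal D(f)=2\E\ip{Qf,f}$. For $s>0$, put $f_{q,s}=e^{-sQ}f_q$. By the spectral theorem,
\[\mathcal D(f_{q,s})\le2\sup_{\lambda\ge0}\lambda e^{-2s\lambda}\le1/s.\]
Also $f_{q,s}(\sigma)$ is the mean of $f_q(\sigma')$, where $\sigma'$ is obtained from $\sigma$ by a Poisson$(rns)$ number of uniformly chosen moves $T^i_{ab}$. So $f_{q,s}$ satisfies the hypotheses of Lemma \ref{L:swap}. One move changes $\sigma(g)$ at no more than $4|g|$ points. Thus the mean of $d_K(\sigma,\sigma')$ is at most $\gamma s$, where $\gamma=4r\sum_{g\in K}|g|$. By \eqref{E:holder}, Jensen's inequality and Lemma \ref{L:swap},
\[\big(\E\|f_q-Pf_q\|^2\big)^{1/2}\le2(\gamma s)^{1/4}+\Big(\frac1{2Rs}+\varepsilon_{n,R}\Big)^{1/2}.\]
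Letting $n\to\infty$, then $R\to\infty$, and then $s\to0$ proves \eqref{E:flat}. Since $q\mapsto f_q(\sigma)$ is $1$-Lipschitz and $\Prob(A^K)$ is compact, it follows that $\E\sup_q\|f_q-Pf_q\|\to0$.

Now let $\xi=\xi_\sigma(x)$, $q=P\xi$ and $f=f_q(\sigma)$. The vector $q-\xi$ has norm at most $1$ and is orthogonal to the constants. Hence
\[\|q-f\|^2=\ip{q-f,q-\xi}+\ip{q-f,\xi-f}\le\ip{Pf-f,q-\xi}\le\|f-Pf\|.\]
So $\Delta_{A,K}(\sigma)^2\le\sup_q\|f_q-Pf_q\|$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:random}]
For each $i$, let $H_i^{(m)}$, $m\geq1$, be the quotients of $G_i$ by a decreasing sequence of finite-index normal subgroups with trivial intersection. Fix $m$, and let $n$ be the largest multiple of $\prod_i|H_i^{(m)}|$ that is at most $d_k$. Let $G_i$ act through a free action of $H_i^{(m)}$ on $[n]$, and trivially on the rest of $[d_k]$. Let $\sigma_k^{(m)}$ be the free product of independent uniformly random conjugates of these actions.

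Since $d_k-n$ is bounded, uniformly random elements of $S_{d_k}$ and $S_n$ can be coupled to differ at boundedly many points. Adding boundedly many fixed points changes $\Delta_{A,K}$ by $o(1)$. So \eqref{E:stable} and Proposition \ref{P:finite} give $\E\Delta_{A,K}(\sigma_k^{(m)})\to0$ as $k\to\infty$, once $m$ is so large that $K$ injects into $H_1^{(m)}*\dots*H_r^{(m)}$. Likewise, because $\varepsilon_{n,R}\to0$, each element with nontrivial image in this group has a vanishing expected proportion of fixed points.

Let $m(k)\to\infty$ so slowly that both conclusions hold for $\sigma_k^{(m(k))}$, for all $A$, all $K$, and all nontrivial elements of $G$. The corresponding actions of $G_i$ form a sofic approximation. By Elek and Szab\'o \cite{ES}, any two sofic approximations of a finitely generated amenable group on the same sets are conjugate up to an error tending to $0$ in Hamming distance. So $\sigma_k$ and $\sigma_k^{(m(k))}$ can be coupled in such a way that $d_K(\sigma_k,\sigma_k^{(m(k))})\to0$ for every $K$. By \eqref{E:stable}, both conclusions hold for $\sigma_k$.

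A diagonal argument now gives events $\Omega_k$, of probability tending to $1$, on which all the $\Delta_{A,K}$ and all the proportions of fixed points of nontrivial elements tend to $0$. Proposition \ref{P:criterion} then gives homogeneity.

Finally, a uniformly random permutation is a uniformly random conjugate of a permutation of its own cycle type. With probability tending to $1$, only $o(d_k)$ of its points lie in cycles of bounded length. Conditioning on the cycle types reduces the statement about free groups to the case $G_i=\Z$.
\end{proof}

\appendix

\section{Random gluing of labelled actions}\label{A:glue}

\begin{proof}[Proof of Lemma \ref{L:glue}]
Fix $\varepsilon>0$ and a finite subset of $\Lambda$ of $\kappa$-measure at least $1-\varepsilon$. For each $\lambda$ in this subset, give the label $\lambda$ to $\lfloor(1-\varepsilon)\kappa(\lambda)d_k\rfloor$ points. For large $k$, this uses no element of $\Lambda_i$ more often than $\ell_{i,k}$ does. Distribute the unused coordinates arbitrarily among the remaining points. Letting $\varepsilon\to0$ slowly, we get labellings $\ell_k$ whose distributions tend to $\kappa$ and whose $i$th coordinate has exactly the distribution of $\ell_{i,k}$. Choose the $\pi_i$ independently and uniformly subject to $\ell_{i,k}\circ\pi_i=(\ell_k)_i$.

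(a): Start from a uniformly random point and explore a fixed finite part of the tree of elements and cosets, revealing values of the $\pi_i^{\pm1}$ as they are needed. There are boundedly many steps. Outside an event of arbitrarily small probability, only labels from a fixed finite subset of the support of $\kappa$ occur. So every label class that we meet has size comparable to $d_k$.

On entering a coset of $H_i$ at a point $z$, the point $\pi_i(z)$ is uniform among the unused points with the required $i$th label. Up to an error $o(1)$, the finitely many points $h\pi_i(z)$ that we need are therefore distinct and unused, and their labels have the conditional law prescribed by $\nu_i$. For $h\neq1$, the point $\pi_i^{-1}(h\pi_i(z))$ is uniform among the unused points with its $i$th label. Up to $o(1)$ it is therefore a new point, and its full label has the conditional law prescribed by $\kappa$. This is the sampling rule for $\nu$, and no two elements of the explored part of $G$ give the same point.

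The same argument with two independent starting points shows that the two explorations are asymptotically independent. Chebyshev's inequality now gives (a).

(b): For $z\in\ell_k^{-1}(\lambda)$, the points $\pi_i(z)$ are independent and uniform in the sets $\ell_{i,k}^{-1}(\lambda_i)$. So the expectation of the joint distribution is exactly the stated product. Composing one $\pi_i$ with a label-preserving transposition changes the joint distribution by $O(1/d_k)$. Reveal the values of the $\pi_i$ one at a time and apply Azuma's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} A. Alpeev, \emph{Weak containment and maximal sofic approximations}, arXiv:1706.01864.

\bibitem{Aus} T. Austin, \emph{Additivity properties of sofic entropy and measures on model spaces}, Forum Math. Sigma 4 (2016).

\bibitem{BG} E. Bachmat and E. Z. Goren, \emph{On the non ordinary locus in Hilbert--Blumenthal surfaces}, Math. Ann. 313 (1999).

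\bibitem{Bow} L. Bowen, \emph{Measure conjugacy invariants for actions of countable sofic groups}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Cha} S. Chatterjee, \emph{Superconcentration and related topics}, Springer, 2014.

\bibitem{CL} N.-P. Chung and H. Li, \emph{Homoclinic groups, IE groups, and expansive algebraic actions}, Invent. Math. 199 (2015).

\bibitem{Den} C. Deninger, \emph{Fuglede--Kadison determinants and entropy for actions of discrete amenable groups}, J. Amer. Math. Soc. 19 (2006).

\bibitem{Eld} R. Eldan, \emph{A simple approach to chaos for $p$-spin models}, J. Stat. Phys. 181 (2020).

\bibitem{ES} G. Elek and E. Szab\'o, \emph{Sofic representations of amenable groups}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{Enf} P. Enflo, \emph{On the nonexistence of uniform homeomorphisms between $L_p$-spaces}, Ark. Mat. 8 (1969).

\bibitem{GS} D. Gaboriau and B. Seward, \emph{Cost, $\ell^2$-Betti numbers and the sofic entropy of some algebraic actions}, arXiv:1509.02482.

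\bibitem{Gor} E. Z. Goren, \emph{Hasse invariants for Hilbert modular varieties}, Israel J. Math. 122 (2001).

\bibitem{H1} B. Hayes, \emph{Local and doubly empirical convergence and the entropy of algebraic actions of sofic groups}, arXiv:1603.06450.

\bibitem{H2} B. Hayes, \emph{Relative entropy and the Pinsker product formula for sofic groups}, arXiv:1605.01747.

\bibitem{H3} B. Hayes, \emph{Local weak$^*$-convergence, algebraic actions, and a max-min principle}, arXiv:1809.06990.

\bibitem{KL} D. Kerr and H. Li, \emph{Entropy and the variational principle for actions of sofic groups}, Invent. Math. 186 (2011).

\bibitem{KL2} D. Kerr and H. Li, \emph{Combinatorial independence and sofic entropy}, arXiv:1208.2464.

\bibitem{KR} S. Kudla and M. Rapoport, \emph{Arithmetic Hirzebruch--Zagier cycles}, J. Reine Angew. Math. 515 (1999).

\bibitem{Mae} Y. Maeda, \emph{Asymptotically good codes from Siegel modular varieties}, arXiv:2611.14125.

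\bibitem{Pau} L. P\u{a}unescu, \emph{On sofic actions and equivalence relations}, J. Funct. Anal. 261 (2011).

\bibitem{Rap} M. Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. 36 (1978).

\bibitem{Shi} H. Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. 77 (1963).

\bibitem{Sta} H. Stamm, \emph{On the reduction of the Hilbert--Blumenthal-moduli scheme with $\Gamma_0(p)$-level structure}, Forum Math. 9 (1997).

\bibitem{Tan} R. M. Tanner, \emph{A recursive approach to low complexity codes}, IEEE Trans. Inform. Theory 27 (1981).

\end{thebibliography}

\end{document}
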